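\documentclass[journal]{IEEEtran}
\usepackage[cmex10]{amsmath}
\usepackage{amssymb}
\newcounter{example}
\newenvironment{example}{\vspace*{2mm}\refstepcounter{example}\emph{Example~\theexample:}}{\hfill$\diamond$\par\vskip1mm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}
\title{A short proof of properness for a class of punctured simplex codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Baldi, Bianchi, Chiaraluce, and Kl{\o}ve showed that certain punctured simplex
codes of dimension $k$ are proper for error detection on explicit intervals of
lengths $n$, including all $n\ge 2^{2k-6}-3\cdot 2^{k-3}+2$ when $k\ge 6$.
Their proof goes through the complete weight distribution. We give a short,
self-contained proof that needs neither the weight distribution nor the minimum
distance. With a different choice of the last columns, the same argument gives
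proper binary linear $[n,k]$ codes for all $n\ge 9\cdot 2^{k-3}$.
\end{abstract}


\section{Introduction}

This paper concerns error detection with binary linear $[n,k]$ codes on the
binary symmetric channel; for background we refer to the book \cite{K}. A code
is \emph{proper} when its probability of undetected error grows with the bit
error probability throughout $[0,1/2]$.

There is a conjecture that a proper code can be found for every $n$ and $k$.
For $k\ge 5$, Kl{\o}ve and Yari \cite{KY} confirmed it when
\[ n\ge 2^{k-1}\bigl(2^{k-5}+2^{\lfloor (k-5)/2\rfloor}\bigr). \]
Baldi, Bianchi, Chiaraluce, and Kl{\o}ve \cite{BBCK} then studied codes
$S_{n,k}$ which, for $n<2^k$, are equivalent to the duals of the shortened
Hamming codes of Davydov et al.\ \cite{DKST}. The generator matrix of $S_{n,k}$
is an initial part of a matrix made of blocks. Their main theorem
\cite[Theorems 4 and 10]{BBCK} amounts to the statement that $S_{n,k}$ is proper
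whenever $n$ is within $\sqrt n$ of the end of a block. From it they deduced
that $S_{n,k}$ is proper for
\begin{equation}
\label{bound}
n\ge 2^{2k-6}-3\cdot 2^{k-3}+2, \qquad k\ge 6.
\end{equation}

The proof in \cite{BBCK}, which is the only one we know, expresses the weight of
every row in terms of the binary digits of $n-1$, derives the weight
distribution, sorts the weights by a case analysis, and reads off the minimum
distance (Lemmas 2--7 there). The case $n\ge 2^k$ is then treated as a separate
generalization.

We replace all of this by one observation. Before puncturing, a codeword that
could spoil properness has equally many zeros and ones up to the block end
preceding position $n$, and also up to the block end following it. At position
$n$, the two counts can therefore differ by no more than the distance to the
nearer of these ends. This covers all lengths at once, and it makes no use of
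the order of the columns inside a block.

The way we finish is taken from \cite{BBCK}: weights $w$ and $n-w$ are paired by
adding a fixed row, and two monotonicity facts from \cite{K} are applied. We
include the short proofs of these facts. For earlier work on the properness of
codes with a symmetric distance distribution, see \cite{DDN}.

Section \ref{sec:det} contains the monotonicity facts, and Section
\ref{sec:con} defines the codes. Section \ref{sec:wt} proves the observation
above. In Section \ref{sec:prob} we obtain the main theorem and the bound
(\ref{bound}). Section \ref{sec:gen}, on which nothing else depends, adapts the
proof to a modified code, and Section \ref{sec:sum} is a summary.


\section{Error detection}
\label{sec:det}

Write $w(c)$ for the Hamming weight of a binary word $c$. If a code $C$ of
length $n$ is used with bit error probability $p$, an error goes undetected with
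probability
\[ P_{\rm ue}(C,p)=\sum_{c\in C,\ c\ne 0}p^{w(c)}(1-p)^{n-w(c)}. \]

The \emph{excess} $\Delta(c)$ of a word $c$ is its number of zeros minus its
number of ones. The word is \emph{balanced} if $\Delta(c)=0$. We make the
standard substitution
\[ p=\frac{e^{-u}}{2\cosh u},\qquad 1-p=\frac{e^{u}}{2\cosh u}, \]
which gives
\begin{equation}
\label{pue}
2^n P_{\rm ue}(C,p)=\sum_{c\in C,\ c\ne 0}\frac{e^{\Delta(c)u}}{\cosh^n u}.
\end{equation}
As $u$ runs from $0$ to $\infty$, $p$ falls from $1/2$ to $0$. Thus $C$ is
proper if (\ref{pue}) is non-increasing for $u\ge 0$. (The monotonicity is then
strict, since $P_{\rm ue}$ is a non-constant polynomial in $p$.)

The next lemma is \cite[Theorem 2.2 and Lemma 3.5]{K} in the variable $u$.

\begin{lemma}
\label{mono}
Let $\delta$ be an integer.

a) If $\delta\le 0$, then $e^{\delta u}/\cosh^n u$ is non-increasing for
$u\ge0$.

b) If $|\delta|\le\sqrt n$, then $\cosh(\delta u)/\cosh^n u$ is non-increasing
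for $u\ge 0$.
\end{lemma}

\begin{IEEEproof}
Part a) is clear. In b) we may take $\delta\ge 0$. Since
$\tanh(a+b)\le\tanh a+\tanh b$ for $a,b\ge0$, the logarithmic derivative is
\[ \delta\tanh(\delta u)-n\tanh u\le(\delta^2-n)\tanh u\le 0. \]
\end{IEEEproof}


\section{The code construction}
\label{sec:con}

Let $k\ge 2$ and $t\ge 1$. For $2\le j\le k$, the columns of the \emph{block}
$B_j$ are the $2^{k-j}$ binary vectors of length $k$ whose first one is in
position $j$. The block $B_1$ is defined likewise, but its list of $2^{k-1}$
columns is repeated $t$ times. Put
\[ H=\bigl[B_1\,|\,B_2\,|\,\cdots\,|\,B_k\bigr]. \]
The block $B_j$ ends at position
\[ N_j=2^{k-1}(t+1)-2^{k-j}. \]

Given $n\ge 2^{k-1}$, take $t=\lfloor n/2^{k-1}\rfloor$, so that
$N_1\le n\le N_k$. Let $H(n)$ consist of the first $n$ columns of $H$, and let
$S_{n,k}$ be its row space. This is an $[n,k]$ code because $B_1$ has rank $k$.
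In \cite{BBCK} the lists are in lexicographic order; for us any order will do.

Throughout, $m$ is an integer with $1\le m<k$ and
\[ N_m\le n\le N_{m+1}, \]
and $\eta$ is the distance from $n$ to the nearer of these block ends:
\begin{equation}
\label{eta}
\eta=\min\{n-N_m,\ N_{m+1}-n\}\le 2^{k-m-2}.
\end{equation}


\section{The weights of $S_{n,k}$}
\label{sec:wt}

For a non-zero row vector $x\in\mathbb F_2^k$, let $i(x)$ be the position of its
\emph{last} one, and let $\delta(x)=\Delta(xH(n))$. The $j$-th unit vector is
denoted by $e_j$.

\begin{lemma}
\label{key}
a) If $i(x)\le m+1$, then $\delta(x)\le 0$.

b) If $i(x)>m+1$, then
\[ |\delta(x)|\le\eta \quad\mbox{and}\quad \delta(x+e_{m+1})=-\delta(x). \]
\end{lemma}

\begin{IEEEproof}
Let $i=i(x)$. Then
\begin{equation}
\label{pattern}
xB_j\mbox{ is }
\begin{cases}
\mbox{balanced} & \mbox{if } j<i,\\
\mbox{all-one}  & \mbox{if } j=i,\\
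\mbox{all-zero} & \mbox{if } j>i.
\end{cases}
\end{equation}
Indeed, for $j<i$, changing entry $i$ permutes the columns of $B_j$ and changes
their inner product with $x$. For $j\ge i$, a column of $B_j$ and the vector $x$
can share a one only in position $j$, and they do so exactly when $j=i$.

a) By (\ref{pattern}), $xH$ consists of a balanced part of length at most
$N_m\le n$, then at least $2^{k-i}$ ones, and then $2^{k-i}-1$ zeros. So its
first $n$ positions contain at least as many ones as zeros.

b) By (\ref{pattern}), the prefixes of $xH$ of lengths $N_m$ and $N_{m+1}$ are
both balanced. Adding or removing one symbol changes the excess by one, so
$|\delta(x)|\le\eta$. Since $i(x+e_{m+1})=i$, the codeword of $x+e_{m+1}$ is
also balanced on the first $N_m$ positions. On the remaining $n-N_m$ positions
it is the complement of the codeword of $x$, because row $m+1$ of $B_{m+1}$ is
all-one. Hence the two excesses are opposite.
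\end{IEEEproof}

\begin{example}
Take $k=4$ and $n=11$, with lexicographic order. Then $N_1=8$, $N_2=12$, $m=1$,
and $\eta=1$. The vectors $e_3$ and $e_3+e_2$ give the codewords
\[ 00110011\,|\,001 \quad\mbox{and}\quad 00111100\,|\,110. \]
Their excesses are $1$ and $-1$, and each is one symbol short of the balanced
prefix of length $12$.
\end{example}


\section{Probability of undetected error of $S_{n,k}$}
\label{sec:prob}

\begin{theorem}
\label{main}
If $\eta\le\sqrt n$, then $S_{n,k}$ is proper.
\end{theorem}

\begin{IEEEproof}
The map $x\mapsto x+e_{m+1}$ permutes the vectors with $i(x)>m+1$ and reverses
the sign of $\delta(x)$. So (\ref{pue}) becomes
\[ 2^nP_{\rm ue}(S_{n,k},p)
 =\!\sum_{i(x)\le m+1}\!\frac{e^{\delta(x)u}}{\cosh^n u}
 +\!\sum_{i(x)>m+1}\!\frac{\cosh(\delta(x)u)}{\cosh^n u}. \]
By Lemmas \ref{mono} and \ref{key}, every term is non-increasing for $u\ge0$.
\end{IEEEproof}

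The condition $\eta^2\le n$ is a pair of quadratic inequalities in $n$, one for
each block end. Solving them, we see that it holds exactly when
\[ n-N_m\le\frac{1+\sqrt{1+4N_m}}{2} \]
or
\[ N_{m+1}-n\le\frac{-1+\sqrt{1+4N_{m+1}}}{2}. \]
These are the intervals in \cite[Theorem 4]{BBCK} for $t=1$ and in
\cite[Theorem 10]{BBCK} for general $t$, so the main theorem of \cite{BBCK} is
now proved in full. We go on to the consequences drawn there
\cite[Theorems 5, 11, 12, and Corollary 5]{BBCK}.

\begin{corollary}
\label{long}
a) If $t\ge 2^{k-2m-3}$, then $S_{n,k}$ is proper for all $n\in[N_m,N_{m+1}]$.

b) If $k\ge 6$, then $S_{n,k}$ is proper for all
\[ n\ge 2^{2k-6}-3\cdot 2^{k-3}+2. \]
\end{corollary}

\begin{IEEEproof}
a) By (\ref{eta}), $\eta^2\le 2^{2k-2m-4}\le 2^{k-1}t\le n$.

b) With $L=2^{k-3}\ge 8$, the hypothesis is $n\ge L^2-3L+2$. If $n\ge L^2$, then
$\eta\le L\le\sqrt n$ by (\ref{eta}). Otherwise $t=2^{k-5}-1$ and $N_2=L^2-2L$.
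For $m=1$ we get $\eta\le N_2-n\le L-2$, and for $m\ge2$ we get
$\eta\le L/2\le L-2$. In both cases $\eta^2\le(L-1)(L-2)\le n$.
\end{IEEEproof}

The count of shorter proper lengths in \cite[Theorem 15]{BBCK} also follows
quickly if we count the exceptions instead.

\begin{corollary}
\label{count}
For $k\ge 6$, the code $S_{n,k}$ is proper for at least
\[ \frac{17}{21}\cdot 2^{2k-6}-\frac{55}{3}\cdot 2^{k-5} \]
of the lengths $n\in[2^{k-1}+1,\,2^{2k-6}-1]$.
\end{corollary}

\begin{IEEEproof}
Fix $m$, and put $g=N_{m+1}-N_m=2^{k-m-1}$ and $T=2^{k-2m-3}$. If $S_{n,k}$ is
not proper, then $t<T$ and
\[ \eta>\sqrt{2^{k-1}t}=\frac g2\sqrt{t/T}. \]
For each $t$ this leaves at most $g(1-\sqrt{t/T})+1$ values of $n$. The sum of
these bounds over $1\le t<T$ is at most their integral over $[0,T]$, which is
$gT/3+T$. Summing over $m\ge1$, we find at most
$\frac4{21}2^{2k-6}+\frac43 2^{k-5}$ exceptions. It remains to subtract this
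from $2^{2k-6}-2^{k-1}-1$ and to use $1\le 2^{k-5}$.
\end{IEEEproof}


\section{A modification of the construction}
\label{sec:gen}

With lexicographic order, $S_{n,k}$ fails to be proper for some lengths of order
$4^k/k$ \cite[Theorem 13]{BBCK}. Our proof, however, needs very little from the
block $B_{m+1}$, and we can choose that block so that all the relevant excesses
are small. The choice below comes from the Desarguesian spread; it is
essentially the simplest case of the powering construction of small-bias sets
by Alon et al.\ \cite{AGHP}.

\begin{theorem}
\label{exist}
If $k\ge 2$ and $n\ge 9\cdot 2^{k-3}$, then a proper binary linear $[n,k]$ code
exists.
\end{theorem}

\begin{IEEEproof}
Let $r=k-m-1$. If $r=0$, then $\eta=0$ and Theorem \ref{main} applies, so let
$r\ge1$. Replace the last $r$ rows of $B_{m+1}$ by any $r\times 2^r$ binary
matrix. The last two cases of (\ref{pattern}) are unaffected, and so is the
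first case for $j\le m$. Hence Lemma \ref{key}a) and the identity
$\delta(x+e_{m+1})=-\delta(x)$ in Lemma \ref{key}b) remain true. By the proof of
Theorem \ref{main}, we only need to arrange that $|\delta(x)|\le\sqrt n$ when
$i(x)>m+1$. For such $x$, $\delta(x)$ is the excess of a prefix of $xB_{m+1}$.

Let $s=\lceil r/2\rceil$ and $Q=2^s$. List the $Q^2\ge 2^r$ pairs $(y,ay)$, with
$a,y\in\mathbb F_Q$, in $Q$ consecutive groups according to the value of $a$.
Using a basis of $\mathbb F_Q$ over $\mathbb F_2$, write each pair as $2s$ bits
and keep the first $r$. The first $2^r$ vectors in this list are the columns of
the new rows.

Since $(x_{m+2},\ldots,x_k)\ne0$, the entry of $xB_{m+1}$ indexed by $(a,y)$ is
\[ x_{m+1}+\mathrm{Tr}\bigl((\alpha+\beta a)y\bigr) \]
for some $(\alpha,\beta)\ne(0,0)$ depending only on $x$; here $\mathrm{Tr}$ is
the trace from $\mathbb F_Q$ to $\mathbb F_2$. Thus every group is balanced
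except at most one, where $\alpha+\beta a=0$. In absolute value, the exceptional
group contributes at most $Q$ to the excess of a prefix, and an incomplete
balanced group contributes at most $Q/2$. As $Q^2\le 2^{r+1}\le 2^{k-1}$, we get
\[ \delta(x)^2\le (3Q/2)^2\le 9\cdot 2^{k-3}\le n. \]
\end{IEEEproof}


\section{Summary and future work}
\label{sec:sum}

The main theorem of \cite{BBCK} follows from the block pattern (\ref{pattern})
and one inequality for $\tanh$. The exact weight distribution obtained in
\cite{BBCK} is not needed for it. That distribution is also used there to study
the lengths at which $S_{n,k}$ is not proper, a question we have not treated.

Changing one block lowers the bound for the existence of proper codes from
(\ref{bound}), which is of order $4^k$, to $9\cdot 2^{k-3}$. We have not seen a
bound of order $2^k$ in the literature. A natural next step is to cover every
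$n\ge 2^{k-1}$. Shorter lengths will need another construction, since they leave
no room for the block $B_1$.


\begin{thebibliography}{9}

\bibitem{AGHP}
N.~Alon, O.~Goldreich, J.~H{\aa}stad, and R.~Peralta, ``Simple constructions of
almost $k$-wise independent random variables,'' \emph{Random Structures and
Algorithms}, vol.~3, no.~3, pp.~289--304, 1992.

\bibitem{BBCK}
M.~Baldi, M.~Bianchi, F.~Chiaraluce, and T.~Kl{\o}ve, ``A class of punctured
simplex codes which are proper for error detection,'' arXiv:1111.5484, 2011.

\bibitem{DKST}
A.~A. Davydov, L.~N. Kaplan, Yu.~B. Smerkis, and G.~L. Tauglikh, ``Optimization
of shortened Hamming codes,'' \emph{Problems of Information Transmission},
vol.~17, no.~4, pp.~261--267, 1981.

\bibitem{DDN}
R.~Dodunekova, S.~Dodunekov, and E.~Nikolova, ``On the error-detecting
performance of some classes of block codes,'' \emph{Problems of Information
Transmission}, vol.~40, no.~4, pp.~356--364, 2004.

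\bibitem{K}
T.~Kl{\o}ve, \emph{Codes for Error Detection}. Singapore: World Scientific,
2007.

\bibitem{KY}
T.~Kl{\o}ve and S.~Yari, ``Proper self-complementary codes,'' in \emph{Proc.
Int. Symp. Information Theory and its Applications}, 2010. Result quoted from
\cite{BBCK}.

\end{thebibliography}

\end{document}
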